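\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}

\def\C{{\mathbb C}}\def\P{{\mathbb P}}\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}
\def\cA{{\mathcal A}}\def\cB{{\mathcal B}}\def\cF{{\mathcal F}}
\def\cE{{\mathcal E}}\def\cL{{\mathcal L}}\def\cO{{\mathcal O}}
\def\cW{{\mathcal W}}\def\cX{{\mathcal X}}
\def\oY{{\overline Y}}\def\hM{{\widehat M}}\def\tF{{\widetilde{\mathcal F}}}
\DeclareMathOperator{\NE}{NE}\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\IG}{IG}\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\Fl}{Fl}\DeclareMathOperator{\IFl}{IFl}
\DeclareMathOperator{\OFl}{OFl}

\begin{document}

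\title{Fano orbifolds with nef tangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Campana--Peternell problem for orbifolds. We solve it, in every dimension and Picard number, when each nontrivial stabilizer has prime order, is generated by a pseudo-reflection, or defines an isolated singularity. Besides rational homogeneous spaces and weighted projective spaces, the classification contains root stacks of seven types of two-orbit varieties, and the varieties of collinear pairs of points in Lagrangian Grassmannians. For this purpose we first study fibrations over the projective line with one singular fiber, and bound their Betti numbers by means of Arnold's inequality.
\end{abstract}

\maketitle

\section{Introduction}

Positivity of the tangent bundle makes rational curves move, and since Mori's characterization of projective space this has been the main way of recognizing homogeneous varieties. Campana and Peternell \cite{CP} conjectured that a Fano manifold with nef tangent bundle is rational homogeneous. On such a manifold the evaluation morphism of a family of minimal rational curves is smooth. Occhetta, Sol\'a Conde and Wi\'sniewski \cite{OSW} restricted this morphism to a member of the family and, applying Grothendieck's theorem to the resulting bundle over $\P^1$, proved the conjecture in Picard number one when the fibers are homogeneous. A proof of the whole conjecture has recently been given by Jiang and Li \cite{JL}.

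Here we ask the same question for orbifolds. The evident examples are the finite quotients of products of rational homogeneous spaces and weighted projective spaces. The metric counterpart of the problem, studied by He and Sun \cite{HS} in Sasaki geometry, might suggest that there are no others. There are, however, two further kinds of examples.

The first kind consists of the root stacks, of order $m\geq 2$, of the pairs $(X,Y)$ in Table \ref{tab}. These pairs belong to Akhiezer's list of two-orbit varieties \cite{Akh}. The symbols $\IG$ and $\IFl$ refer to subspaces isotropic for a symplectic form, and $\OFl$ to one connected family of flags isotropic for a quadratic form.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|l|}\hline
$X$&$Y$&\\ \hline\hline
$\P^n$&$Q^{n-1}$&$n\geq2$, $m$ odd\\ \hline
$Q^n$&$Q^{n-1}$&$n\geq3$\\ \hline
$\Gr(2,2n)$&$\IG(2,2n)$&$n\geq3$\\ \hline
${\rm E}_6/P_1$&${\rm F}_4/P_4$&\\ \hline
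$\P^n\times\P^n$&incidence divisor&$n\geq1$\\ \hline
$\Fl(1,2;2n)$&$\IFl(1,2;2n)$&$n\geq2$\\ \hline
$\OFl(1,n+1;2n+2)$&$\OFl(1,n;2n+1)$&$n\geq3$\\ \hline
\end{tabular}
\caption{Pairs whose root stacks have nef tangent bundle.}\label{tab}
\end{table}

The second kind is the series
$$\cL_n=\{(\Lambda,\Lambda')\in\LG(n,2n)^2\mid\dim(\Lambda\cap\Lambda')\geq n-1\},\qquad n\geq2.$$
This variety has transversal singularities $\C^n/\pm1$ along the diagonal, and we regard it as an orbifold.

Let us say that an orbifold has {\it simple isotropy} if every nontrivial stabilizer, acting on the tangent space, has prime order, or is generated by a pseudo-reflection, or acts freely outside the origin. Our main result is the following.

\begin{theorem}\label{main}
Let $\cX$ be a Fano orbifold with simple isotropy. Then $T_\cX$ is nef if and only if the universal cover of $\cX$ is isomorphic to $G/P\times\cX_0$, where $G/P$ is a rational homogeneous space (possibly a point) and $\cX_0$ is one of the following:
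\begin{enumerate}
\item a point, or a weighted projective space;
\item a root stack of a pair in Table \ref{tab};
\item one of the orbifolds $\cL_n$.
\end{enumerate}
\end{theorem}

\begin{corollary}
A Fano variety with isolated quotient singularities and nef orbifold tangent bundle is a finite quotient of a rational homogeneous space or of a weighted projective space.
\end{corollary}

We start from the point of view of \cite{OSW}. The role of minimal rational curves is played by {\it teardrops}, that is, rational curves with exactly one stacky point. The evaluation morphism of a minimal family of teardrops is no longer smooth: over a general member it gives a fibration over $\P^1$ with a singular fiber. In Section \ref{sec:arnold} we provide a substitute for Grothendieck's theorem in this situation, an inequality on Betti numbers that comes from Floer theory. We apply it to Picard number one in Section \ref{sec:one}, and complete the classification in Section \ref{sec:higher}. The existence of teardrops is proved in Appendix \ref{app}. Rational curves on Fano orbifolds have also been studied by Li and Zhou \cite{LZ}, in connection with weighted projective spaces, and by Lehmann and Tanimoto \cite{LT}.

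Two points should be made explicit. First, we use the theorem of Jiang and Li, at present a preprint, and we do not give a new proof of the case of manifolds. Second, we have not been able to treat arbitrary stabilizers. Section \ref{sec:prel} and the Appendix do not need simple isotropy, but Section \ref{sec:one} does (see Remark \ref{rem:last}).

\section{CP-orbifolds}\label{sec:prel}

An {\it orbifold} $\cX$ is a connected smooth proper Deligne--Mumford stack over $\C$, with trivial generic stabilizer and projective coarse space $X$. Fundamental groups are those of the stack. A vector bundle is {\it nef} if its pull-back to every smooth projective curve is nef. A {\it CP-orbifold} is an orbifold with $-K_\cX$ ample and $T_\cX$ nef. Its fundamental group is finite, by the theorems of Yau and Myers, and Kodaira vanishing holds on it. Its cone of curves $\NE(X)$ is polyhedral, and every face can be contracted.

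Cohomology has rational coefficients unless otherwise stated. We write $b$ and $b_c$ for the total dimensions of $H^*$ and $H^*_c$, and $\chi$ for the topological Euler characteristic. In a weighted projective space such as $\P(1^k,m^s)$, exponents indicate repeated weights. We will use two results on manifolds.

\begin{theorem}[{\cite[Main Theorem]{DPS}, \cite[Corollary 37.2]{JL}}]\label{JL}
A projective manifold with nef tangent bundle either has a finite \'etale cover mapping onto a nonzero abelian variety, or is Fano. In the second case it is rational homogeneous.
\end{theorem}

\begin{theorem}[\cite{Wa}]\label{Wa}
Let $Y$ be a rational homogeneous ample divisor in a projective manifold $X$ of dimension $n\geq3$. Then $(X,Y)$ is $(\P^n,\P^{n-1})$, or belongs to one of the first five rows of Table \ref{tab}, or $X$ is a projective bundle over $\P^1$ and $Y\cong\P^1\times\P^{n-2}$.
\end{theorem}

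\begin{example}\label{ex}
Let $\cX$ be as in Theorem \ref{main} (2) or (3). A semisimple group acts on $\cX$ with two orbits, the closed one being the stacky locus $Y$. On a curve not contained in $Y$ the bundle $T_\cX$ is generically globally generated, hence nef. On $Y$ it splits as $T_Y\oplus N$. For a root stack, $N$ is an $m$-th root of the nef bundle $\cO_X(Y)|_Y$. For $\cL_n$ we have $S^2N=T_{\LG(n,2n)}$. So $T_\cX$ is nef in both cases.

For a root stack $-K_\cX=-(K_X+Y)+Y/m$ is ample. Both projections of $\cL_n$ are bundles with fiber $\P(1^n,2)$, the cone of lines through a point of $\LG(n,2n)$, so $\cL_n$ is Fano as well. All these orbifolds are simply connected. Weighted projective spaces are CP-orbifolds by the Euler sequence, so the condition in Theorem \ref{main} is sufficient.
\end{example}

In the rest of this section $\cX$ is a simply connected CP-orbifold of dimension $n$.

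\subsection{Contractions}
For manifolds, the next statement is due to \cite{DPS,SW}.

\begin{proposition}\label{smooth}
The contraction $X\to B$ of a face of $\NE(X)$ lifts to a smooth morphism $\varphi:\cX\to\cB$ onto a simply connected orbifold with nef tangent bundle. Every fiber $\cF$ is a CP-orbifold, and the cone of curves of its universal cover $\tF$ is identified with the face. In particular, effective divisors on $\cX$ are nef.
\end{proposition}

\begin{proof}
Let $q=\dim B>0$, and let $S\subset\cX$ be the reduced preimage of a point $o\in B$. Take $0\neq g\in\mathfrak m_o$, and let $d$ be the least multiplicity of $g$ at a point of $S$. The $d$-jet of $g$ is a nonzero section of $S^d\Omega_\cX|_S$. On a curve, a nonzero section of the dual of a nef bundle has no zeros. Hence $g$ has multiplicity $d$ at every point of $S$, and its derivatives of order $d-1$ vanish on $S$.

Fix $x\in S$ and a chart at $x$. The differentials at $x$ of these derivatives, for all $g$, span a subspace $V\subset\Omega_{\cX,x}$, and the initial form of every $g$ is a polynomial in the elements of $V$. The restriction of ${\rm ord}_x$ to $\C(B)$ is a divisorial valuation, by Abhyankar's inequality. So $q$ of these initial forms are algebraically independent, and $\dim V\geq q$. Every component of $S$ has codimension at most $q$, so $S$ is smooth at $x$, of codimension $q$, with conormal space $V$.

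The normal bundle $N$ of $S$ is nef. The Jacobian determinant of the $q$ initial forms is a section of some $S^jN^\vee\otimes\det N^\vee$, nonzero at $x$. Therefore $\det N$ has degree zero on every curve through $x$. As $x$ is arbitrary, $N$ is numerically flat and $S$ is Fano. By \cite{Si}, $N$ is flat, so it is trivial on the universal cover $\widetilde S$.

Extend this finite cover to a neighborhood of $S$. Since $H^1(\widetilde S,\cO)=0$, the theorem on formal functions shows that the Stein factorization of the covering space has a smooth base, whose coordinates generate the ideal of $\widetilde S$. These bases are the charts of an orbifold $\cB$, and $\varphi$ is smooth. The bundle $\varphi^*T_\cB$ is a quotient of $T_\cX$, and $T_\cF$ is the kernel of a surjection of a nef bundle onto a trivial one, so both are nef \cite[Proposition 1.15]{DPS}.

The fibers are connected, so $\cB$ is simply connected. Then $H^2(\cX)\to H^2(\cF)$ is onto, by Deligne's theorem. As $\pi_1(\cX)=1$, the group $\pi_1(\cF)$ acts trivially on $\pi_2(\cF)$, so $H^2(\cF)=H^2(\tF)$. Thus $N_1(\tF)$ injects into $N_1(X)$. Finally, elementary contractions are smooth, so every extremal ray is represented by curves through any given point. This gives the last two assertions.
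\end{proof}

\subsection{Drops}
A {\it drop} is a nonconstant representable morphism $f:\P(1,m)\to\cX$. It is a {\it teardrop} if $m\geq2$. We use coordinates $u,v$ of weights $1,m$, so that $\cO(1)$ has degree $1/m$. The point $u=0$ is the {\it end}, and the image of $\zeta=e^{2\pi i/m}$ in the stabilizer of $f(0:1)$ is the {\it type} of $f$. We have $f^*T_\cX=\bigoplus\cO(d_j)$ with $d_j\geq0$, so the deformations of a drop are unobstructed and cover $\cX$.

A drop is {\it unsplit} if all the members of its connected component in the proper stack of twisted stable maps \cite{AV} have irreducible domain. Note that a twisted stable map of genus zero with at most one twisted marking has a drop among its components: take a nonconstant component farthest from the marking. If the marking is twisted, then one component is a teardrop. Indeed, we may keep removing untwisted drops, and a representable morphism from $\P(1,m)$, $m\geq2$, is never constant. Hence a drop of least degree in an extremal ray is unsplit, and so is a teardrop of least degree among all teardrops.

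\begin{lemma}\label{drops}
Every extremal ray contains a drop. The classes of any finite set of unsplit drops span the linear space of a face of $\NE(X)$. If they span $N_1(X)$, then $X$ is chain connected by the deformations of these drops.
\end{lemma}

\begin{proof}
The first assertion is Mori's argument. Take a smooth projective curve mapping to $\cX$ with class in the ray. Reduce it modulo a large prime, together with $\cX$ and the contraction. After composition with a power of Frobenius, it deforms with one point fixed. Thus it degenerates to a twisted stable map with a rational tree, which contains a contracted drop.

Take a contracted drop $C$ of least degree. Its deformations with two general points fixed have dimension at least $-K_\cX\cdot C-2n$. If this number were at least two, bend and break would produce a contracted drop of smaller degree. So the degree is bounded independently of the prime, and there is a contracted drop in characteristic zero.

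Given some unsplit drops, let $X\dashrightarrow Q$ be the quotient by chains of their deformations. The classes of the curves in a general fiber lie in the span of the drops \cite[IV.4.16, IV.3.13.3]{Ko}. The strict transform $D$ of a general very ample divisor on $Q$ is effective, hence nef, and has degree zero on the drops. A general fiber of the contraction defined by $D$ lies in a fiber of $X\dashrightarrow Q$. The remaining assertions now follow from Proposition \ref{smooth}.
\end{proof}

In particular, unsplit drops are extremal. Moreover $\NE(X)$ is simplicial, as in the case of manifolds \cite{MOSW}. In fact, take a relation $\sum_Ia_iC_i=\sum_Ja_jC_j$ of minimal support, with positive coefficients, among generators of distinct rays. By the lemma each $C_j$ lies in the span of the $C_i$, and conversely. So $|I|=|J|=1$, which is absurd. Finally, the base $\cB$ of a contraction is Fano: its extremal rays contain images of maps from $\P^1$, on which the nef bundle $T_\cB$ has positive degree.

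We write $K_\varphi$ for the relative canonical class of $\varphi$. A ray $R'\neq R$ is a {\it neighbor} of $R$ if $K_{\varphi}\cdot R'>0$, where $\varphi$ is the contraction of $R$.

\begin{lemma}\label{product}
Let $\varphi:\cX\to\cB$ contract a set $I$ of extremal rays, and let $\varphi':\cX\to\cB'$ contract the others. Then $K_\varphi\cdot R'\geq0$ for $R'\notin I$. If equality always holds, then $\cX\cong\cB\times\cB'$. The same is true if no ray in $I$ has a neighbor outside $I$.
\end{lemma}

\begin{proof}
The map $X\to B\times B'$ is finite. So on a general fiber of $\varphi'$ the bundle $T_\varphi$ is a subsheaf of the trivial bundle $\varphi'^*T_{\cB'}$, whence the inequality.

In case of equality this subsheaf is constant, so the images of the general fibers of $\varphi$ are the leaves of a foliation on $\cB'$. A divisor pulled back from the space of leaves would be vertical for both $\varphi$ and $\varphi'$, hence numerically trivial. Thus there is a dense leaf, and $(\varphi,\varphi')$ is surjective. Its ramification divisor is numerically trivial on the fibers of $\varphi'$. It contains none of them, since each of them is generically \'etale over $\cB$. So $(\varphi,\varphi')$ is \'etale, hence an isomorphism.

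Applying this to the universal cover of a fiber of the contraction of two rays, we see that being neighbors is a symmetric relation. If $R'\notin I$ has no neighbor in $I$, the same argument for the face $I\cup\{R'\}$ gives $K_\varphi\cdot R'=0$.
\end{proof}

\section{Fibrations over $\P^1$: remarks on Arnold's inequality}\label{sec:arnold}

A smooth projective morphism $W\to\P^1$ is a Hamiltonian fibration, whose Seidel homomorphism is invertible \cite{Se,McD}. Applying it to the class of a point gives a nonzero Gromov--Witten invariant, hence the following statement.

\begin{theorem}[Seidel, McDuff]\label{seidel}
There is a homology class of degree one over $\P^1$, depending only on the deformation class of $W\to\P^1$, which is represented by a connected union of rational curves through any given point of $W$.
\end{theorem}

We now allow one singular fiber. In this case Pieloch \cite{Pi} proved that a section exists. The next inequality refines his result. The corresponding equality of Euler characteristics is A'Campo's formula \cite{AC}.

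\begin{proposition}\label{arnold}
Let $W$ be a projective manifold, and let $W\to\P^1$ be a fibration which is smooth over $\P^1\setminus\{\infty\}$, with general fiber $F$. Assume that the fiber $\sum m_iD_i$ over $\infty$ has simple normal crossing support. Let $W^\circ$ be the set of points of this fiber at which the morphism is smooth. Then
$$b(F)\leq b(W^\circ).$$
\end{proposition}

\begin{proof}
Fix a K\"ahler form. Parallel transport along a small circle around $\infty$ is a Hamiltonian diffeomorphism of $F$, because the circle bounds a disc over which the fibration is smooth.

We use the symplectic version of A'Campo's model of the monodromy, due to McLean \cite{McL} and to Fern\'andez de Bobadilla and Pe\l ka \cite{FP}. After an exact deformation of the form over the circle, through fiberwise symplectic forms, the monodromy $\phi$ has the following properties.
\begin{itemize}
\item Its fixed set is a disjoint union of compact submanifolds with corners $B_i$, of codimension zero, one for each $i$ with $m_i=1$. Each $B_i$ is homotopy equivalent to $D_i\cap W^\circ$.
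\item Near $B_i$, the map $\phi$ is the time one flow of a Hamiltonian which vanishes on $B_i$ and has constant sign and no critical points outside $B_i$.
\end{itemize}
As shown in these papers, the local Floer homology of $B_i$ is then its homology, absolute or relative to the boundary according to the sign convention. In either case it has dimension $b(B_i)$. An exact deformation does not change the flux, so $\phi$ is still Hamiltonian.

Perturb $\phi$ near the $B_i$ to make it nondegenerate. Its Floer complex over the rational Novikov field has homology of rank $b(F)$ \cite{FO,Pa}. For a small perturbation, every trajectory that leaves a fixed isolating neighborhood of some $B_i$, or contains a sphere bubble, has energy above a fixed positive constant. The other trajectories have arbitrarily small energy, and define the local complexes. Filtering by energy, we get $b(F)\leq\sum b(B_i)=b(W^\circ)$.
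\end{proof}

\section{An application: the case of Picard number one}\label{sec:one}

From now on $\cX$ is a simply connected CP-orbifold with simple isotropy. A connected component $Y$ of its stacky locus is a gerbe over a projective manifold $\oY$, with stabilizer acting freely on the nonzero normal vectors. We have $T_\cX|_Y=T_Y\oplus N$, so $T_\oY$ and $N$ are nef.

If $Y$ is a divisor, then $\cX$ is a root stack, along $\oY$, of an orbifold $\cX_1$. This is again a simply connected CP-orbifold. Indeed, $T_\cX\to T_{\cX_1}$ is an isomorphism outside $Y$, the bundle $T_{\cX_1}|_\oY$ is an extension of a power of $N$ by $T_\oY$, and $Y$ is nef.

\begin{theorem}\label{one}
If $\rho(X)=1$ and $\cX$ is not a manifold, then $\cX$ is a weighted projective space, or a root stack of a pair in the first four rows of Table \ref{tab}.
\end{theorem}

Most of the section deals with the following situation.

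\begin{setup}\label{setup}
Assume that $\rho(X)=1$, and that the stacky locus is nonempty, of codimension at least two. By Theorem \ref{exist} there are teardrops. Take one of least degree, of type $\gamma$ of order $m$, and let $M$ be its component in the stack of stable maps. Then $M$ is smooth and proper. We denote by $\pi:U\to M$ the universal family, by $\Sigma\subset U$ the divisor of the ends, and by $e:U\to\cX$ the evaluation. The ends map to a component $Y$ of the stacky locus, of codimension $k\geq2$, giving a morphism $\varepsilon:M\to\oY$. If $\dim Y>0$, then $m$ is prime and $\gamma$ generates the stabilizer.

At $y\in Y$ take a chart with coordinates $(x_1,\dots,x_k,w)$, where $\gamma$ fixes $w$ and multiplies $x_i$ by $\zeta^{a_i}$, with $0<a_i<m$. Near its end a member $f$ is given by
$$x_i=u^{a_i}c_i(f,u^m),\qquad w=w(f,u^m).$$
Set $c(f)=(c_i(f,0))_i$. Let $\hM_y$ be the manifold of members ending at $y$, endowed with such a lift to the chart and with a tangent vector $\partial_u$ at the end. Rescaling $u$ gives a $\C^*$-action, with proper quotient stack $M_y$. The map $c:\hM_y\to\C^k$ is equivariant for the action $t\cdot c=(t^{a_i}c_i)$. We set $Z=\{c=0\}\subset M_y$.
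\end{setup}

\begin{lemma}\label{basic}
In Setup \ref{setup} the following hold.
\begin{enumerate}
\item The map $f\mapsto(c(f),w(f,0))$ is a submersion. The morphism $e$ has connected fibers, and is smooth and representable on $U\setminus\Sigma$.
\item The bundle $\cO(1)=\cO(-\Sigma)|_\Sigma$ is ample on $M_y$, and $\varepsilon$ is finite on a general fiber $F$ of $e$.
\item If $\dim Y>0$, the stabilizers of $M$ have order at most $m$, with equality exactly for the members contained in $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The direct image of $f^*T_\cX$ on $\P^1$ is globally generated. Its fiber at the end records the variation of $(c,w)$, and its other fibers record the variation of $e$. This gives both smoothness assertions. The Stein factorization of $e$ is \'etale over the simply connected stack $\cX\setminus Y$, so it is trivial. A nontrivial automorphism of a point of $U\setminus\Sigma$ with trivial image in $\cX$ would be a rotation of the domain, and $f$ would factor through a teardrop of smaller degree.

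(2) For $H$ ample write $e^*H\equiv d\Sigma+\pi^*D$, with $d>0$. Since $M$ is finite over the Chow variety, $\pi_*(e^*H^2)$ is ample. This class is a positive multiple of $(2e^*H-d\Sigma)|_\Sigma$. On $M_y$ the first summand vanishes. On $F$ we have $D\equiv0$, so the class is a positive multiple of $\varepsilon^*H$.

(3) A stabilizer of $M$ is the stabilizer $\mu_j\subset\C^*$ of a point $f\in\hM_y$, and the germ of $f$ is a function of $u^j$, for a suitable coordinate $u$. The member lies in $Y$ if and only if $m\mid j$. In that case it is a cover of degree $j/m$ of a rational curve in $\oY$. Every rational curve in $\oY$ lifts to a drop, since the gerbe is trivial over $\mathbb A^1$. Here the drop is a teardrop, because $\gamma$ is a power of its type. Minimality gives $j=m$.

If $j>1$ is prime to $m$, then $f$ is a cyclic cover of degree $j$ of a twisted curve with at most two stacky points. One of them has order $m$. The order of the other divides $j$, and is not $1$, by minimality. The cyclic cover of degree $m$ of this curve is then a teardrop, whose degree is $m/j$ times that of $f$. So $j<m$.
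\end{proof}

Set $p=\dim F$. Then $\dim M_y=k+p-1$, and $p\leq\dim Y$.

\begin{lemma}\label{point}
If $p=0$, then $\cX$ is a weighted projective space.
\end{lemma}

\begin{proof}
Since $e$ is \'etale off $\Sigma$ and has connected fibers, $e^{-1}(Y)=\Sigma$. So $\varepsilon\circ\pi$ descends to a morphism $X\to\oY$, and $Y$ is a point because $\rho(X)=1$. The map $c$ is a finite \'etale cover of $\C^k\setminus\{0\}$, so each component of $M_y$ is $\P(a_1,\dots,a_k)$.

Over such a component, $U\setminus\Sigma$ is a torsor under $\cO(m)$, which has no $H^1$. It is therefore the complement of the last coordinate point in $\P(a_1,\dots,a_k,m)$. The \'etale map $e$ extends over this point, where it is given by $x_i=c_iu^{a_i}$ plus terms of higher weight. Hence $\P(a_1,\dots,a_k,m)\to\cX$ is \'etale, and so it is an isomorphism.
\end{proof}

Assume now that $p>0$. Fix a general member $C$, with end $y$. It meets the stacky locus only at its end, so $U\times_\cX C$ is a family over $\P^1$ which is smooth away from the end. A section of this family lifts near the end to a $\gamma$-equivariant arc over the chart. Its limit lies either on $\Sigma$, or in the fixed locus $\Phi$ of $\gamma$ in the $p$-dimensional manifold
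$$F_y=(U\setminus\Sigma)\times_\cX\{y\}.$$
By Lemma \ref{basic} (3), $\Phi$ corresponds to the members contained in $Y$.

\begin{lemma}\label{Yhom}
The manifold $\oY$ is rational homogeneous.
\end{lemma}

\begin{proof}
Otherwise, by Theorem \ref{JL}, a finite \'etale cover of $\oY$ maps onto an abelian variety $J\neq0$. For this proof, replace $M$ by a component of the induced cover. Then $U$ maps onto $J$, and $e$ still has connected fibers.

Glue $C$ at its end to its cyclic cover of degree $m-1$. The resulting twisted stable map is unobstructed, so it deforms to free maps $\P^1\to\cX$ which miss the stacky locus. Apply Theorem \ref{seidel} to the pull-backs of $e$, and pass to the limit. Through every point of a general fiber $F$ over $C$ we get a connected union of rational curves containing a section over $C$.

This union is contracted in $J$. The limit of the section is a member whose end is $y$, or is joined to $y$ by a rational curve of $\oY$. So $F$ has finite image in $J$. Then $U\to J$ descends to a nonconstant map $\cX\setminus Y\to J$, which is impossible.
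\end{proof}

Since $\oY$ is simply connected, $M_y$ is the fiber of $\varepsilon$, and it is connected. A rational curve in $\oY$ degenerates to a union of lines, and if it lifts to a teardrop, so does one of these lines. Hence the members contained in $Y$ are lines of $\oY$ with a marked end, and they form a union of components of the space of pointed lines. Let $\Lambda\subset\oY$ be the union of $y$ and of those among these lines that pass through $y$. Then $\varepsilon$ identifies $\Phi$ with $\Lambda\setminus\{y\}$. We can now prove the central statement.

\begin{proposition}\label{key}
We have $F_y=\Phi$, and $Z$ is connected.
\end{proposition}

\begin{proof}
{\it Step 1: the degeneration.} For $\beta\in\C^k\setminus\{0\}$ set
$$E_\beta=[\{(f,t)\in\hM_y\times\C\mid c(f)=t\cdot\beta\}/\C^*],\qquad A_\beta=c^{-1}(\beta).$$
The stack $E_\beta$ is smooth, and finite over $M_y$. It contains $Z$ as the ample divisor $t=0$, with complement the affine manifold $A_\beta$. We drop the subscript when $\beta=c(C)$.

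Pull $U$ back to the disc with coordinate $u$ at the end of $C$. Near $\Sigma$, a point of this family is a member $f$ with a marked point of coordinate $u'$. Modify the family along $\Sigma$ by adjoining $t=u/u'$. The result $\cW$ is the quotient by $\C^*$ of the space of triples $(f,t,u')$ satisfying
$$c_i(f,u'^m)=t^{a_i}c_i(C,u^m),\qquad w(f,u'^m)=w(C,u^m),\qquad u=tu'.$$
By Lemma \ref{basic} (1), $\cW$ is smooth. Its central fiber is the normal crossing union, along $Z$, of $E=\{u'=0\}$ and $\overline{F_y}=\{t=0\}$. The element $\gamma$ acts by $(f,t,u')\mapsto(f,t,\zeta u')$. In particular, a nearby fiber $F$ is the union of a compact set homotopy equivalent to $A$ and of an open set homeomorphic to $F_y$. This gives an exact sequence
\begin{equation}\label{les}
\cdots\to H^j_c(F_y)\to H^j(F)\to H^j(A)\to\cdots
\end{equation}

{\it Step 2: $b(F)\leq b(A)+b(\Phi)$.} We claim that no section over $C$ has its limit on $Z$. Along such a section we would have $t\sim u^\tau$, with $0<\tau<1$. By equivariance, continuation from $u$ to $\zeta u$ takes $(f,t,u')$ to $s\cdot(f,t,\zeta u')$, for some $s\in\C^*$. In the limit, $s=e^{2\pi i\tau/m}$ fixes a point of $\hM_y$. Its order is larger than $m$, contradicting Lemma \ref{basic} (3).

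Thus all local sections end in $A$ or in $\Phi$. The quotient of $\cW$ by $\gamma$ is smooth along $A$ over the disc with coordinate $u^m$. Along $\Phi$, choose normal coordinates $z_l$ in $F_y$ on which $\gamma$ acts by $\zeta^{d_l}$, with $0<d_l<m$. Blow up $(u,z_l)$ with weights $(1,d_l)$. The chart with coordinates $u^m$ and $z_l/u^{d_l}$ is smooth over the disc, contains all the sections ending in $\Phi$, and has as central fiber an affine bundle over $\Phi$.

Take a projective model $W\to\P^1$ of the family over $C$ which contains these smooth open sets and has a simple normal crossing fiber at the end. Every point of $W^\circ$ lies on a local section. So $W^\circ$ is the disjoint union of $A$ and of the affine bundle, and Proposition \ref{arnold} gives the inequality.

{\it Step 3: $b(F)=b(A)+b_c(F_y)$.} The $E_\beta$ are the fibers of a smooth proper family $\cE\to\P(a_1,\dots,a_k)$, whose base is simply connected because $k\geq2$. It contains the divisor $Z\times\P(a_1,\dots,a_k)$, with normal bundle $\cO(1,-1)$ and complement $M_y\setminus Z$. In particular $E$ is connected.

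We show that the Gysin map $H^j(Z)\to H^{j+2}(E)$ is injective. For $j\geq p$ this holds because $A$ is affine of dimension $p$. Let $j<p$, and let $\alpha$ be in the kernel. Restrict $\cE$ over a nonconstant map from $\P^1$ to the base. The normal bundle of $Z\times\P^1$ has class $\eta-\theta$, with $\eta=c_1(\cO(1))$ and $0\neq\theta\in H^2(\P^1)$. The Gysin image of $\alpha\times1$ vanishes on a fiber, so it is of the form $\theta\alpha'$. Restricting back to $Z\times\P^1$ gives $\alpha(\eta-\theta)=\theta\alpha'|_Z$, so $\alpha=-\alpha'|_Z$. Then $\eta\alpha'|_E=0$, and hard Lefschetz gives $\alpha'|_E=0$. Thus $\alpha=0$.

It follows that $H^*(E)\to H^*(A)$ is onto. It also follows that $Z$ is connected when $p=1$; for $p\geq2$ this holds by ampleness.

By Deligne's theorem, $H^*(\cE)\to H^*(E)$ and $H^*(M)\to H^*(M_y)$ are onto. Moreover $H^*(\cE)$ and $H^*(M_y)$ have the same image in $H^*(M_y\setminus Z)$, namely the part of lowest weight. Hence $H^*(M)\to H^*(A)$ is onto. This map factors through $H^*(F)$, so (\ref{les}) breaks into short exact sequences.

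{\it Step 4.} We have obtained $b_c(F_y)\leq b(\Phi)=b_c(\Phi)$. The set $\Lambda$ is stable under the parabolic subgroup fixing $y$, so it is a union of Schubert varieties. Thus $H^*(\oY,y)\to H^*(\Lambda,y)=H^*_c(\Phi)$ is onto. Since $\varepsilon$ contracts $Z=\overline{F_y}\setminus F_y$ to $y$, this map factors through $H^*_c(F_y)$. Therefore $H^*_c(F_y)\to H_c^*(\Phi)$ is an isomorphism. In degree $2p$ this says that every component of $F_y$ is a component of $\Phi$.
\end{proof}

\begin{corollary}\label{wps}
In Setup \ref{setup}, $\cX$ is a weighted projective space.
\end{corollary}

\begin{proof}
By Lemma \ref{point} we may assume $p>0$. By Proposition \ref{key}, $Z$ consists of the members contained in $Y$, and these are lines in a single extremal ray of $\oY$. The cycle $\varepsilon_*F$ is a deformation of $\Lambda$, so the contraction of this ray descends from $U$ to $X$. Hence it is constant, and $\rho(\oY)=1$.

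The coarse space of $\cW/\gamma$ is now smooth. Its central fiber is the union of the coarse space of $E$ and of a $\P^1$-bundle over that of $Z$. Contracting the $\P^1$-bundle, we see that $F$ is a deformation of the coarse space of $E$. If $p\geq2$ the latter is rationally connected, since so is its ample divisor of lines through $y$. If $p=1$, then $F$ maps birationally onto a line. In both cases $F$ is simply connected and $\chi(F,\cO_F)=1$.

Next we construct equations for $Y$. On a member contained in $Y$ we have $h^0(N)={\rm codim}(Z,M_y)=k$, so $N$ restricts to $\bigoplus\cO(a_i)$. The gerbe $Y$ carries an $m$-th root $\cA$ of $\cO_\oY(1)$, which restricts to $\cO(1)$. A bundle on $\oY$ which is trivial on all lines is trivial \cite[Proposition 1.2]{AW}. So the bundle on $Y$ of polynomials of weight $d$ in the $c_i$ is a sum of copies of $\cA^{-d}$. We may therefore choose the $c_i$ globally, as sections of $\lambda^{a_i}$, where $\lambda$ is the line bundle on $M$ whose pull-back to $\Sigma$ is $e^*\cA(-\Sigma)$.

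Set $L_U=\pi^*\lambda(\Sigma)$. It is numerically proportional to $e^*H$, as one checks on $\Sigma$ and on the fibers of $\pi$. So it is trivial on the fibers of $e$ over $\cX\setminus Y$, and $L_U(d\Sigma)=e^*L$ for an ample line bundle $L$ and an integer $d$. Restriction to $M_y$ gives $d=0$. The sections $c_iu^{a_i}$ descend to sections $\xi_i$ of $L^{a_i}$. On the $\C^*$-bundle $V$ associated with $L$ they define a map $\xi:V\to\C^k$. By Lemma \ref{basic} (1), $\xi$ is smooth, and its zero locus is the preimage of $Y$.

The stack $V$ is a manifold. This is clear over $Y$. Elsewhere, the pull-back of $V$ to $U\setminus\Sigma$ is a manifold, so a stabilizer of $V$ acts freely on a smooth fiber of $e$. It is trivial because $\chi(F,\cO_F)=1$.

For $\beta\neq0$, let $X_\beta$ be the coarse space of $[\{(l,t)\in V\times\C\mid\xi(l)=t\cdot\beta\}/\C^*]$. It is a projective manifold containing $\oY$ as an ample divisor, with a given isomorphism of the normal bundle with $\cO_\oY(1)$.

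Suppose that $\oY$ is not a projective space. By Theorem \ref{Wa}, $(X_\beta,\oY)$ belongs to the second, third or fourth row of Table \ref{tab}. For these pairs ${\rm Aut}(X_\beta,\oY)\to{\rm Aut}(\oY)$ has finite kernel and cokernel. As $\C^k\setminus\{0\}$ is simply connected, the family $X_\beta$ has a trivialization which is the identity on $\oY$. The given isomorphisms of normal bundles then define a nowhere vanishing holomorphic function on $\C^k\setminus\{0\}$, homogeneous of weight $\pm m$. This is impossible for $k\geq2$.

So $\oY=\P^p$. By Kodaira vanishing and the Koszul complex, the quotient of $\bigoplus_dH^0(\cX,L^d)$ by the $\xi_i$ is the homogeneous coordinate ring of $\P^p$. Thus the section ring has $k+p+1=\dim\cX+1$ generators, and is a polynomial ring. Since $V$ is a manifold, $\cX=\P(a_1,\dots,a_k,m^{p+1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
Simply connected orbifold curves are weighted projective lines, so let $n=\dim\cX\geq2$. By Corollary \ref{wps} we may assume that some component $Y$ of the stacky locus is a divisor, with stabilizer $\mu_m$. It is ample, so the other components are points. Then $\cX$ is a root stack of a CP-orbifold $\cX_1$ which, by Corollary \ref{wps}, is a manifold or a weighted projective space with isolated singularities.

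If $n\geq3$, then $\oY$ is simply connected by the Lefschetz theorem, hence rational homogeneous. If $n=2$, then $\oY$ is rational or elliptic. In the elliptic case it is anticanonical, so $\cX_1$ is $\P^2$, $\P(1,1,2)$ or $\P(1,2,3)$. Then $c_1^2(\cX)=K_{\cX_1}^2/m^2$ is at most $9/4$, $2$, $3/2$ respectively, while $c_2(\cX)$ is $3$, $5/2$, $11/6$. This contradicts the inequality $c_1^2\geq c_2$ for nef bundles. So $\oY$ is always rational homogeneous.

If $\cX_1$ is a manifold we conclude by Theorem \ref{Wa}, or directly when $\cX_1=\P^2$. A hyperplane of $\P^n$ gives $\P(1,m^n)$, and a quadric gives a simply connected root stack only for $m$ odd.

Otherwise, the coordinate ring of the weighted hypersurface $\oY$ is the section ring of an ample line bundle on a rational homogeneous space, so it is generated in degree one. This forces $\cX_1=\P(1^n,d)$, with $\oY$ the zero locus of the last coordinate. Simple connectedness gives $\gcd(m,d)=1$, and then $\cX=\P(m^n,d)$.
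\end{proof}

\section{Higher Picard number}\label{sec:higher}

Assume now that $\cX$ is not a manifold and that $\rho(X)\geq2$. The fibers of contractions, and their universal covers, have simple isotropy. We call an extremal ray {\it stacky} if the universal cover $\tF$ of a fiber of its contraction is not a manifold. Stacky rays exist: a teardrop of least degree is extremal, and it lifts to $\tF$.

\begin{lemma}\label{tri}
Let $\varphi:\cX\to\cB$ be the contraction of a stacky ray $R$. Then $\cB$ is a rational homogeneous manifold, and every component of the stacky locus is smooth over it, with connected fibers. If $R$ has a neighbor, then a fiber $\cF$ is either $\P(1,m^s)$, or a weighted projective space whose stacky locus has codimension at least two.
\end{lemma}

\begin{proof}
Theorem \ref{one} applies to $\tF$. The locus of $\tF$ with the largest stabilizer $\mu_m$ is a gerbe over a Fano manifold $S$, possibly a point. Let $Y$ be the component of the stacky locus of $\cX$ containing its image, for a general fiber. The stabilizer of $Y$ has constant order, and a Fano manifold admits no free action of a nontrivial finite group. So $\pi_1(\cF)$ acts trivially on $S$, and the stabilizer of $Y$ has order $m|\pi_1(\cF)|$.

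Since $Y$ dominates $\cB$, its stabilizers act trivially on $T_\cB$. Thus $\oY\to\cB$ is smooth, with fiber $S$. The stabilizers of $\cB$ act freely on these Fano fibers, so $\cB$ is a manifold, homogeneous by Theorem \ref{JL}. Then all the stabilizers of $\cX$ act trivially on $T_\cB$, which gives the first assertion.

If $Y$ is not a divisor, its stabilizer has prime order, so $\cF=\tF$. Hence, if $\cF$ is not as stated, its stacky locus contains a divisor, and there are two cases. Either $\tF$ is a root stack from Table \ref{tab}, or $\cF$ is a quotient of some $\P(a,d^s)$ and its stacky locus consists of a divisor and a point. Let $D\subset\cX$ be the corresponding divisor, and write $-K_\varphi\equiv\alpha D+\varphi^*D'$, with $\alpha>0$.

In the first case the structure group of $\varphi$ is semisimple. It preserves a pluricanonical form without zeros on the open orbit of the fiber, so $D'\equiv0$. In the second case the stacky points form a section disjoint from $D$, and $D'$ is the determinant of its nef normal bundle. In both cases $-K_\varphi$ is nef, so $R$ has no neighbors.
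\end{proof}

In the two remaining cases the coarse space of every component of the stacky locus is a projective bundle over $\cB$, so it is rational homogeneous by Theorem \ref{JL}. We will need the following values.
\begin{equation}\label{euler}
\begin{array}{c|c}
(X,Y)&\chi(X)/\chi(Y)-1\\ \hline
(\P^n,\P^{n-1}),\quad(\P^n\times\P^n,\text{ incidence}),\quad(Q^{2n},Q^{2n-1})&1/n\\
(\P^{2n},Q^{2n-1})&1/(2n)\\
(\P^{2n+1},Q^{2n}),\quad(Q^{2n+1},Q^{2n})&0\\
(\Gr(2,2n),\IG(2,2n))&1/(2n-2)\\
({\rm E}_6/P_1,{\rm F}_4/P_4)&1/8
\end{array}
\end{equation}

\begin{proposition}\label{divisor}
If a stacky ray has fiber $\P(1,m^s)$, then $\cX$ is as in Theorem \ref{main} (1) or (2).
\end{proposition}

\begin{proof}
The stacky locus is a divisor $Y$, and $X$ is a rational homogeneous manifold. It is a $\P^s$-bundle over $\cB$, in which $\oY$ is a relative hyperplane. Since $\oY$ is nef, it is the preimage of an ample homogeneous divisor $Y_1$ under a contraction $X\to X_1$. The root stack of $(X_1,Y_1)$ is a CP-orbifold.

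Suppose that $X_1=\P^1\times\P^n$. By Proposition \ref{smooth}, $Y_1$ is smooth over both factors, so $n=1$ and $Y_1$ is the diagonal. Therefore, by Theorem \ref{Wa}, $(X_1,Y_1)$ is always one of the pairs in (\ref{euler}). It is not a quadric in a projective space, since $\oY$ has degree one on the lines of $\P^s$. Moreover
$$\chi(X_1)/\chi(Y_1)=\chi(X)/\chi(\oY)=1+1/s.$$

We now read off $X$ from its marked Dynkin diagram. If $X_1$ is $\P^n$ or $\P^n\times\P^n$, then $s=n$ for each ray of $X_1$, so $X_1$ is a factor of $X$. Otherwise $X_1$ is $Q^{2n}$ with $s=n$, or $\Gr(2,2n)$ with $s=2n-2$, or ${\rm E}_6/P_1$ with $s=8$. Deleting the other marked nodes must leave the diagram of $\P^s$ around the node of $X_1$. For ${\rm E}_6$ this is impossible. For ${\rm D}_{n+1}$ and ${\rm A}_{2n-1}$ it gives exactly the last two rows of Table \ref{tab}, up to a homogeneous factor.

The only other presentation of these $X_1$ is $Q^6={\rm B}_3/P_3$ (see \cite[Remark 2.1]{OSW}), which leads to ${\rm B}_3/P_{1,3}$. Here the divisor would be a rational homogeneous space with two $\P^2$-bundle structures over $Q^5$. There is no such space.
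\end{proof}

\begin{proposition}\label{Ln}
Assume that $\rho(X)=2$ and that the two rays $R,R'$ are neighbors. If $R$ is stacky and the stacky locus has codimension at least two, then $\cX\cong\cL_k$ for some $k\geq2$.
\end{proposition}

\begin{proof}
Let $\varphi:\cX\to\cB$ and $\varphi':\cX\to\cB'$ be the contractions, with fibers $\cF$ and $\cF'$. Let $H$ be the ample generator of ${\rm Pic}(\cB)$. All the nontrivial stabilizers have prime order. Let $m$ be the largest weight of $\cF$, occurring $p+1$ times, and let $Y$ be the unique component with stabilizer $\mu_m$. Then $\oY$ is a $\P^p$-bundle over $\cB$. If $k\geq2$ is its codimension, we have
\begin{equation}\label{ratio}
\chi(X)/\chi(\oY)=1+k/(p+1).
\end{equation}

{\it Step 1: $R'$ is stacky.} Suppose that $\tF'=G/P$ is a manifold. The pointed universal covers of the fibers of $\varphi'$ form a $G/P$-bundle over $\cX$. Its structure group is $G={\rm Aut}^\circ(G/P)$, since $\cX$ is simply connected. Over $Y$, a generator $\gamma$ of the stabilizer acts on this bundle through an element of $G$.

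Assume first that $Y$ is finite over $\cB'$. Every component of the fixed locus of $\gamma$ in the bundle over $Y$ maps \'etale to a component of the stacky locus with stabilizer $\mu_m$, that is, to $Y$. So $\gamma$ has finitely many fixed points in $G/P$, and its connected centralizer is a maximal torus. After a finite base change, an invariant curve of this torus gives a $\P^1$-bundle with two disjoint sections, both mapping onto $Y$. On these sections $H$ restricts to nef classes $h_1,h_2$ with $h_i^d\neq0$, where $d=\dim\cB$. The direct image of $H^{d+1}$ is a positive multiple of $\sum h_1^ih_2^{d-i}\neq0$. This is absurd, as $H^{d+1}=0$.

So $R'$ contains a line of $\oY$, which has $H$-degree one. It lifts to an untwisted drop, because $\cF'$ contains no teardrops. Since $H^3(\cB,\Z)=0$, some line bundle $L$ on $\cX$ restricts to $\cO(1)$ on $\cF$. Twisting by $H$, we may assume $L\cdot R'=0$. Note that all the stabilizers act faithfully on $L$.

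Let $\Pi$ be the fundamental group of the reduced preimage of a point of $B'$. It acts on $G/P$ through $G$, so each of its elements has a fixed point. Hence its nontrivial elements have prime order, and the character of $\Pi$ defined by $L$ is injective. So $\Pi$ is trivial or of prime order, and $\cB'$ has simple isotropy.

The fixed locus of an element of $G$ of finite order has the same Euler characteristic as $G/P$. If $\Pi\neq1$ at a general point, then some component of the stacky locus has Euler characteristic $\chi(X)$, which is false. So $\varphi'$ is representable, $Y$ maps onto a component $Y'$ of the stacky locus of $\cB'$, of codimension $k'\leq k$, and the ratio (\ref{ratio}) equals $\chi(B')/\chi(\overline{Y'})$. We apply Theorem \ref{one} to $\cB'$.

If $\cB'$ is a weighted projective space, then $\overline{Y'}=\P^{p'}$ with $p'\geq p$, and $k/(p+1)=k'/(p'+1)$. Hence $k=k'$ and $p=p'$. Then $N$ is a pull-back from $Y'$ and $\oY=\cB\times\P^p$, so $K_\varphi\cdot R'=0$, a contradiction. If $\cB'$ is a root stack, (\ref{euler}) gives $p+1=ks$ for an integer $s$ with $2s\geq\dim\cB'$. Then $\dim\cF=p+k>\dim\cB'$, again a contradiction.

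{\it Step 2: the weights.} By Lemma \ref{tri}, $\cB'$ is a homogeneous manifold, with ample generator $H'$, and $\cF'$ is a weighted projective space. Let $C\subset\cF$ and $C'\subset\cF'$ be drops of least degree, so that $\cO_\cF(1)\cdot C=1/m$. We claim that, up to exchanging the rays, $H'\cdot C=1$.

If $p>0$, we may take for $C$ a line of $\oY$, and it projects to a line of $\cB'$. So assume that the largest weight occurs once in both fibers. Then $\oY\cong\cB\cong\cB'$. A line $\ell\subset\oY$ lifts to a drop, with $H\cdot\ell=H'\cdot\ell=1$. Among the drops $D$ such that $[\ell]-[D]$ is the class of an effective integral cycle, one of least degree is unsplit, hence extremal. Say that it lies in $R$. Then $0<H'\cdot C\leq H'\cdot D\leq1$, and the claim follows.

In this last case $[\ell]-[C]$ lies in $R'$ and has $H$-degree one. Every curve in the coarse space of $\cF'$ is numerically an integral multiple of $C'$ once the weights of $\cF'$ divide the largest one, which we check next. Therefore
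\begin{equation}\label{sum}
\ell\equiv C+C'\qquad\text{if }p=0.
\end{equation}

Indeed, $H'$ restricts to $\cO_\cF(m)$, and the stabilizers act trivially on it. So all the weights of $\cF$ divide the prime $m$, that is, $\cF=\P(1^k,m^{p+1})$. Then $Y$ is the whole stacky locus, and $\cF'=\P(1^k,m^{p'+1})$ for some $p'$.

{\it Step 3: $p=0$.} Otherwise $\rho(\oY)=2$ and $p'>0$. On the lines of both rays $N$ restricts to $\cO(1)^k$, so $\P(N)$ is a trivial bundle. Projection from $Y$ in the fibers of $\varphi$ thus gives a rational map $X\dashrightarrow\P^{k-1}$. The closure of one of its fibers is a $\P^{p+1}$-bundle over $\cB$, containing $\oY$ as a divisor of the ample class $H+H'$.

The variety $\oY$ is not a product, for then $-K_\varphi\cdot C'=\det N\cdot C'>0$. By Theorem \ref{Wa} it is an incidence divisor, and $\cB'=\P^{p+1}$. This is impossible, because $\cF$ is finite over $\cB'$ and has dimension $p+k$.

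{\it Step 4.} Identify $\cB$ and $\cB'$ with $\oY$, and let $r$ be its index. By (\ref{sum}),
$$\deg N|_\ell=2(1+k/m)-r.$$
This degree is positive. Otherwise $N$ would be numerically flat, and $\varphi_*\cO(H'-H)$, which is an extension of $\cO$ by $S^mN^\vee$, would be trivial. Then $H'-H$ would be effective but not nef.

On the other hand, $\varphi'$ maps $\cF$ finitely into the union of the lines through a point, which has dimension $r-1$. So $k+1\leq r<2+2k/m$. Hence $r=k+1$, and either $m=2$ or $(k,m)=(2,3)$.

The variety of lines through a point of $\cB$ is then a finite image of $\P^{k-1}$, so it is $\P^{k-1}$ \cite{La}. By the description of these varieties in \cite{LM}, $\cB$ is $\P^k$, or $\LG(k,2k)$, or the adjoint variety of ${\rm G}_2$ with $k=2$. Its tangent directions of lines form a Veronese variety of degree $1$, $2$ or $3$, respectively. The map from $\P(N)$ onto this variety is given by forms of degree $m$ without common zeros. In the last two cases this forces $m=2$ and $m=3$, respectively, and the map is an isomorphism.

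If $\cB=\P^k$, the resultant of these forms vanishes nowhere, so $m\deg N|_\ell=\deg T_\cB|_\ell=k+1$. But the left hand side is $2$ or $1$. In the ${\rm G}_2$ case $\P(N)|_\ell\cong\mathbb F_1$ and $\deg N|_\ell=1/3$, so $N|_\ell$ has a summand of degree $-1/3$, contradicting nefness. In the remaining case $(\varphi,\varphi')$ maps $X$ finitely and birationally onto the normal variety of collinear pairs of $\LG(k,2k)$. As $\cX$ has no stacky divisors, $\cX\cong\cL_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The condition is sufficient by Example \ref{ex}. For the converse we may assume that $\cX$ is simply connected. By Theorems \ref{JL} and \ref{one}, we may also assume that it is not a manifold and that $\rho(X)\geq2$. Let $R$ be a stacky ray. If $R$ has no neighbors, then $\cX\cong\cF\times\cB$ by Lemma \ref{product}, and we conclude by Theorem \ref{one} and Lemma \ref{tri}. If $\cF=\P(1,m^s)$, we apply Proposition \ref{divisor}.

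In the remaining case, let $R'$ be a neighbor of $R$. Proposition \ref{Ln} applies to the universal cover of a fiber of the contraction of $R$ and $R'$. So both rays are stacky, with fiber $\P(1^k,2)$. The stacky locus $Y$ of $\cX$ is connected, $\oY\cong\cB$, and $\oY$ contains a curve of class proportional to $C+C'$.

Suppose that $R$ has a second neighbor $R''$. Then $R'$ and $R''$ are neighbors, since $\P(1^k,2)\times\P(1^k,2)$ does not have simple isotropy. The image of $N_1(\oY)$ in $N_1(X)$ would contain $C+C'$, $C+C''$ and $C'+C''$, hence $C$. This is impossible, as $\oY\cong\cB$ and $C$ is contracted by $\varphi$. The same applies to $R'$. By Lemma \ref{product}, $\cX$ is the product of $\cL_k$ and of a contraction of $\cB$, which is rational homogeneous.
\end{proof}

\begin{remark}\label{rem:last}
The essential use of simple isotropy is in Lemma \ref{basic} (3). For a general orbifold, $\gamma$ could fix a point of $F_y$ corresponding to a multiple cover of a curve with two stacky points. Such points would add terms to the upper bound in Proposition \ref{key}, and we do not know how to control them. It remains open whether every simply connected CP-orbifold is a product of the orbifolds appearing in Theorem \ref{main}.
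\end{remark}

\appendix

\section{Existence of teardrops}\label{app}

\begin{theorem}\label{exist}
A simply connected CP-orbifold $\cX$ which is not a manifold contains a teardrop.
\end{theorem}

A continuous teardrop exists because $\cX$ is simply connected. We make it holomorphic by inserting many rational curves. This idea goes back to Gournay's Runge theorem \cite{Go}, and we carry it out with the gluing of sprays of \cite[Chapter 5]{Fo}.

\begin{proof}
Suppose that there are no teardrops. By Lemma \ref{drops}, every extremal ray has an unsplit family of maps from $\P^1$. As in Lemma \ref{basic} (1), their evaluation morphisms are smooth, proper and representable, with connected fibers.

Given a sequence of these families, consider the smooth proper stack of chains $x_0,\dots,x_r$, in which consecutive points are marked on a member of the prescribed family. Each $x_i$ is a smooth representable morphism to $\cX$, with connected fibers. Call a chain {\it good} if $(x_0,x_r)$ is smooth at it and the two marks on each member are distinct. For a suitable sequence $(x_0,x_r)$ is surjective, by Lemma \ref{drops}. Then, by generic smoothness, the good chains with a given $x_0$ form a nonempty connected manifold.

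Say that two loops in $\cX$ are {\it linked} if they are the two ends of a loop of good chains. This relation is symmetric and transitive. A surjective submersion onto a circle with connected fibers has a section, so every loop is linked to some loop, hence to itself. By smoothness it is linked to all nearby loops. Hence homotopic loops are linked.

Let $\gamma$ be an element of order $m\geq2$ of a stabilizer, acting on a linear chart with weights $a_j\in[0,m-1]$. Put $z=u^m$, and let $t$ vary in a small ball $\mathbb B$. The formula $h_0(z,t)=(t_ju^{a_j})_j$ defines a family of representable maps from the stacky disc $|z|<2$. On the disc $|z|>1/2$ of $\P^1$, let $h_\infty(z,t)$ be a family of constant maps, submersive in $t$, which uses different coordinates of $\mathbb B$.

For $t=0$ the two loops over $|z|=1$ are homotopic, hence linked. Approximate the linking loop by a real analytic one with the same ends, extend it holomorphically, and add parameters. We get a thin annulus $\mathbb D$ around $|z|=1$, and a holomorphic family of good chains $h_0,\dots,h_r=h_\infty$ on $\mathbb D\times\mathbb B$, in which every $h_i$ is submersive in $t$.

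A $\P^1$-bundle with two disjoint sections over $\mathbb D\times\mathbb B$ is trivial. So the $i$-th member of the chain is a map $f_i:\mathbb D\times\mathbb B\times\P^1\to\cX$, equal to $h_{i-1}$ at $0$ and to $h_i$ at $\infty$. Choose radii $\rho_0<\sigma_1<\rho_1<\dots<\sigma_r<\rho_r$ in $\mathbb D$, and set
$$T_0=h_0,\qquad T_i(z,t)=f_i\bigl(z,t,(z/\sigma_i)^\nu\bigr)\quad(1\leq i\leq r),\qquad T_{r+1}=h_\infty.$$
Cover $\P^1$ by two discs $V_0,V_{r+1}$ and annuli $V_1,\dots,V_r$, in such a way that the only overlaps are thin annuli $V_i\cap V_{i+1}$ around $|z|=\rho_i$. On this overlap both $T_i$ and $T_{i+1}$ converge uniformly to $h_i$ as $\nu\to\infty$. By the implicit function theorem, for $\nu\gg0$ we have there $T_i(z,t)=T_{i+1}(z,g_i(z,t))$, where $g_i(z,t)\to t$ uniformly on a fixed smaller ball.

We look for small bounded holomorphic maps $t_i:V_i\to\mathbb B$ with $t_{i+1}(z)=g_i(z,t_i(z))$ on the overlaps. The Cousin operator $(t_i)\mapsto(t_{i+1}-t_i)$ has a bounded right inverse, given by Laurent expansion, which does not depend on $\nu$. So the contraction principle gives a solution for $\nu\gg0$. The maps $T_i(z,t_i(z))$ glue to a representable morphism $\P(1,m)\to\cX$ of type $\gamma$, algebraic by GAGA. This is a teardrop, a contradiction.
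\end{proof}

\end{document}
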